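# Uniformly optimal network structure under random failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which network with a given number of nodes and links has the largest expected efficiency after its nodes fail at random. Write the number of links as $M=h(N-h)+r$, where the number of nodes $N$ is at least a large constant times $h$. We find a sharp threshold $\theta^*\approx0.2168$ for $r/N$. Below it, one network is the unique optimum for every failure probability: $h$ mutually unlinked hubs joined to all other nodes, with the remaining $r$ links forming a star. Above it, up to $r=N-3h-2$, no network is optimal for every failure probability. We also give an upper bound valid for all $N$ and $M$, and discuss the clustering and synchronizability of the optimal network.

## 1. Introduction

A communication or transport network should keep its paths short when some of its nodes stop working. The usual measure of this ability is the efficiency, the mean inverse distance between nodes [1]. Wang, Tang, Guo, Xiu and Zhou [2] maximized the efficiency of the intact network by tabu search at fixed average degree. They obtained highly clustered networks with few hubs, and their simulations suggested that higher efficiency brings higher robustness to random failures.

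The intact problem has since been solved. The maximum is $\frac12+\frac{M}{N(N-1)}$, attained exactly by the networks of diameter at most two [3]. Work that includes failures has mostly optimized connectivity, through the percolation threshold [4,5] or through reliability [6,7]. The question of whether one graph can be best for all failure probabilities comes from reliability theory. There, most sparse classes contain no such graph [7].

Two lines of work come closer to ours. Murty [8] and Bollobás and Eldridge [9] studied a worst-case problem. For $N\ge2h$, the complete bipartite graph $K_{h,N-h}$ is the unique sparsest graph in which any two nonadjacent nodes have $h$ common neighbors [9]. Recently, Lombardi, Ciardiello and Liu [10] considered random node failures with benefits that decay with distance and a cost per link. They solve the problem within the class of complete multipartite networks. Over all networks, they treat very small sizes and the cost ranges in which the empty, star, complete or nearly complete networks are optimal.

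Intact efficiency does not determine robustness. Two triangles sharing a node and the graph $K_{2,3}$ both have five nodes, six links and efficiency $4/5$. If nodes fail with probability $q$, their expected efficiencies are
$$(1-q)^2\,\frac{16-4q}{20}\qquad\text{and}\qquad(1-q)^2\,\frac{16-3q^2-q^3}{20},$$
and the second is larger for all $0<q<1$. We therefore maximize the efficiency after the failures directly, over all graphs of the given cost. We obtain the exact optimum, simultaneously for all $q$, on a positive fraction of all sparse link counts, and show that this fraction cannot be enlarged.

Section 2 sets up the problem and the basic estimates. Section 3 states and proves the results. Section 4 describes the optimal network and its synchronizability, and Section 5 concludes.

## 2. The method

Let $G$ be a simple graph with $N$ nodes and $M$ links, so that the average degree is $\langle k\rangle=2M/N$. Each node fails independently with probability $q\in(0,1)$. Put $p=1-q$ and $\ell=\ln(1/q)$, and note that $p\le\ell\le p/q$.

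Let $U$ be the set of surviving nodes and $d_{uv}$ the distance in $G[U]$, with $1/\infty=0$. The problem is to maximize
$$E_q(G)=\frac1{N(N-1)}\,\mathbb E\sum_{u\ne v\in U}\frac1{d_{uv}}$$
for given $N$ and $M$. A graph is *uniformly optimal* if it is a maximizer for every $q$.

For a nonadjacent pair define the *loss*
$$\Lambda_G(u,v)=\mathbb E\big[\,1-2/d_{uv}\mid u,v\in U\,\big].$$
The quantity $1-2/d_{uv}$ is $0$ at distance two, at least $1/3$ at larger distances, and $1$ if the pair is disconnected. If $L(G)$ is the sum of the losses over unordered nonadjacent pairs, then
$$E_q(G)=p^2\Big(\frac12+\frac{M-L(G)}{N(N-1)}\Big).\tag{1}$$
So we must minimize $L$.

**Lemma 1.** Suppose that nonadjacent nodes $u,v$ have $s$ common neighbors, and $x$ and $y$ further neighbors respectively. Put $\tau(u,v)=s+0.175(x+y)$. Then
$$\Lambda(u,v)\ge\max\{q^s/3,\ q^{\deg u},\ q^{\tau(u,v)}\}.$$

*Proof.* If all common neighbors fail, the distance is at least three. It is then infinite unless both nodes keep a neighbor. Hence
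$$\Lambda\ge q^s\big[1-\tfrac23(1-q^x)(1-q^y)\big],$$
which gives the first two bounds.

With $z=q^{(x+y)/2}$, the bracket is at least $f(z)=1-\frac23(1-z)^2$. It remains to show that $z^{-0.35}f(z)\ge1$ on $(0,1]$. The derivative of this function has the sign of $-0.35+2.6z-3.3z^2$. Its minimum is therefore at $z=1$, where it equals $1$, or at the smaller root $z_1\in(0.172,0.173)$. There we have $f(z_1)>0.542>z_1^{0.35}$. ∎

Let $T_i$ be the number of node triples that induce exactly $i$ links. A triple with two links contributes $1$ to $\sum\tau$, and a triple with one link contributes $2\times0.175$. Since $T_1+2T_2\le M(N-2)$,
$$\sum_{\text{nonadjacent}}\tau=T_2+0.35\,T_1\le0.35\,M(N-2)+0.3\,T_2\le\tfrac12M(N-2).\tag{2}$$

**Lemma 2.** Let $H$ have $e$ links, maximum degree $\Delta$, and $P$ pairs of links that share a node. Put $Y(H)=p^{-1}\sum(1-\Lambda_H)$, summed over nonadjacent pairs. Then
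$$Y(H)\le P+\frac{2p}3\Big[\binom e2-P\Big]\le\binom e2,\qquad P\le\frac e2\big(\Delta+\sqrt{2e}\big).$$
Moreover, $Y(H)=\binom e2$ exactly when $H$ is a star together with isolated nodes.

*Proof.* The expected sum of $1/d_{uv}$ over surviving nonadjacent pairs is $p^3Y/2$. For each such pair at finite distance, choose a shortest path and record its first and last links. These two links determine the pair, because $d_{uv}$ is strictly the largest distance between an end of one link and an end of the other.

Two links sharing a node need three survivors and contribute at most $p^3/2$ in expectation. Two disjoint links need four survivors and contribute at most $p^4/3$. This proves the bounds on $Y$. Equality with $\binom e2$ forces all links to meet pairwise, so they form a star or a triangle. A triangle has $Y=0$, while a star attains the bound.

Finally, summing over links and using the Cauchy–Schwarz inequality,
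$$2P\le\sum_{uv}\big(\Delta+\sqrt{\deg u\,\deg v}\big)\le e\Delta+\sqrt{e\cdot2e^2}.\qquad∎$$

The last estimate will measure the price paid by a node of degree $k$ outside the hubs that misses $j$ hubs.

**Lemma 3.** For integers $j,k\ge0$ let $F(j,k)=(q^{-j}-1)(1+2q^k)/(3p)$. If $k'\ge0$ and $k\le k'+1$, then
$$F(j,k)\ge j\,\frac{1+2q^k}{3q}\qquad\text{and}\qquad F(j,k)\ge j-\frac{k'}3.$$

*Proof.* We have $(q^{-j}-1)/p=\sum_{i=1}^jq^{-i}$, which gives the first bound. This sum is at least $j+\ell j^2/2$, and $q^k$ times it is at least $jq^{k'}$. Thus
$$F\ge j+\frac{\ell j^2}6-\frac23\,j\,(1-q^{k'}).$$
Cauchy–Schwarz gives $\int_0^z\exp(-x)\,dx\le\sqrt{z/2}$. Hence
$$\frac23\,j\,(1-q^{k'})\le\frac23\,j\sqrt{\ell k'/2}\le\frac{\ell j^2}6+\frac{k'}3.\qquad∎$$

## 3. Analytical results

### 3.1 Statements

Let $h\ge1$, $b=N-h$ and $0\le r<b$. The network $S=S(N,h,r)$ is $K_{h,b}$ with a star of $r$ links added inside the part of size $b$. It has $M=hb+r$ links. The $h$ nodes of the small part are its *hubs*, and
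$$L(S)=q^h\Big[\binom b2-r-p\binom r2\Big]+\binom h2q^b.\tag{3}$$

Define
$$K=\max_{z>0}\frac{3\big(1+(1-\exp(-z))/z\big)}{1+2\exp(-z)}\approx3.613,\qquad\theta^*=\frac1{K+1}\approx0.2168.\tag{4}$$
The function tends to $2$ at zero and to $3$ at infinity, and it exceeds $3.6$ at $z=3.5$. So the maximum exists and $\theta^*<0.218$. The proofs need no finer numerical information.

**Theorem 1.** For every $\varepsilon>0$ there is a constant $C$ such that the following holds for all $h\ge1$ and $N\ge Ch$, among graphs with $N$ nodes and $M=h(N-h)+r$ links.

(a) If $0\le r\le(\theta^*-\varepsilon)(N-h)$, then $S(N,h,r)$ is the unique maximizer of $E_q$, up to isomorphism, for every $q\in(0,1)$.

(b) If $0\le r\le N-3h-2$, then $S(N,h,r)$ is the unique maximizer for $0<q\le2/(3N^2)$.

(c) If $(\theta^*+\varepsilon)(N-h)\le r\le N-3h-2$, then no uniformly optimal graph exists.

The values $0\le r\le N-2h-2$ cover all link counts from $K_{h,N-h}$ up to, but not including, $K_{h+1,N-h-1}$. Parts (a) and (c) thus settle the existence question except in the window around $\theta^*$ and at the last $h$ values of $r$. Both networks constructed in the proof are connected, so the theorem also holds under the connectivity constraint of [2].

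**Theorem 2.** For every $N$, $M$ and $q$ with $\overline M=\binom N2-M>0$,
$$E_q(G)\le p^2\Big(\frac12+\frac{M-\overline M\,q^{M(N-2)/(2\overline M)}}{N(N-1)}\Big).$$
Equality holds for $K_{N/2,N/2}$ when $N\ge4$ is even, so this graph is uniformly optimal.

*Proof.* Lemma 1, Jensen's inequality and (2) give $L\ge\overline M\,q^{M(N-2)/(2\overline M)}$. For $K_{N/2,N/2}$ the exponent is $N/2$ and every nonadjacent pair has loss $q^{N/2}$. ∎

The rest of this section proves Theorem 1. We may assume $\varepsilon<0.2$, $N\ge10h$ and $b\ge500$.

### 3.2 Comparing an arbitrary network with $S$

For a nonadjacent pair put
$$g(u,v)=\frac{1-q^{-h}\Lambda(u,v)}p,$$
and let $\Gamma(G)$ be the sum of $g$ over these pairs. Their number is fixed, so maximizing $E_q$ is equivalent to maximizing $\Gamma$.

Write $\varphi(x)=(1-q^x)/p$. This function is increasing, and $\Lambda\ge q^x$ implies $g\le\varphi(x-h)$. For integers $x\ge0$ it equals $1+q+\dots+q^{x-1}\le x$. By (3),
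$$\Gamma(S)=\Gamma_0+\binom r2,\qquad\Gamma_0=\binom h2\varphi(b-h).$$

Let $A$ be any set of $h$ nodes of $G$, and let $B$ be its complement. Let $t$ be the number of missing links between $A$ and $B$. Let $e_A$ and $e$ be the numbers of links inside $A$ and inside $B$. Then
$$e_A+e=r+t.$$
For $u\in B$, let $j_u$ be its number of non-neighbors in $A$, let $k_u$ be its degree in $G[B]$, and put $F_u=F(j_u,k_u)$. Note that $\sum j_u=t$. We split $\Gamma=\Gamma_A+\Gamma_{AB}+\Gamma_B$ according to where the pair lies.

*Pairs in $A$.* If the smaller of the two degrees in $G[A]$ is $i$, Lemma 1 gives
$$g\le\varphi(b-h+i)\le\varphi(b-h)+iq^{b-h}.$$
The values of $i$ sum to at most $(h-1)e_A$. There are $\binom h2-e_A$ nonadjacent pairs, and $\varphi(b-h)\ge(b-h)q^{b-h}>(h-1)q^{b-h}$. Therefore
$$\Gamma_A\le\Gamma_0,\quad\text{with strict inequality if }e_A>0.\tag{5}$$

*Mixed pairs.* Every nonadjacent pair containing $u\in B$ satisfies
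$$g\le\varphi(k_u)\le k_u,\tag{6}$$
because $\deg u\le h+k_u$. Hence
$$\Gamma_{AB}\le\min\{t\varphi(e),\,2he\}.\tag{7}$$

*Pairs in $B$.* The event that all of $A$ fails contributes $q^h\Lambda_{G[B]}(u,v)$ to the loss.

Suppose in addition that $u$ and $v$ lie in different components of $G[B]$. Consider the event that all neighbors of $u$ in $A$ fail but some node of $A$ survives. Its probability is $q^{h-j_u}-q^h$. On this event $d_{uv}\ge3$, and $u$ is isolated with conditional probability $q^{k_u}$. The event therefore contributes at least $(q^{h-j_u}-q^h)(1+2q^{k_u})/3$ to the loss. The same argument applies to $v$, so for such pairs
$$g(u,v)\le\frac{1-\Lambda_{G[B]}(u,v)}p-\max\{F_u,F_v\}.$$

Each $u$ has at least $b-e-1$ nodes outside its component, and at most $t$ nodes have $F_v>0$. Use $\max\{F_u,F_v\}\ge(F_u+F_v)/2$ when both are positive. This gives
$$\Gamma_B\le Y(G[B])-\Big(b-e-1-\frac t2\Big)\sum_{u\in B}F_u.\tag{8}$$

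**Lemma 4.** If $t=0$ for some choice of $A$, then $\Gamma(G)\le\Gamma(S)$ for every $q$, with equality only if $G\cong S$.

*Proof.* Here $e\le r$. By (5), (7), (8) and Lemma 2, we have $\Gamma(G)\le\Gamma_0+\binom e2$. Equality with $\Gamma(S)$ requires $e_A=0$, hence $e=r$, and requires the links of $G[B]$ to form a star. ∎

### 3.3 Below the threshold: proof of (a)

Take $A$ to be $h$ nodes of largest degree. By Lemma 4, it suffices to show that $\Gamma(G)<\Gamma(S)$ whenever $t\ge1$.

Let $w$ be a node of maximum degree in $G[B]$. Write
$$r=\theta b,\qquad t=\eta b,\qquad k_w=\sigma b,\qquad e=(\sigma+\beta)b.$$
Thus $G[B]-w$ has $\beta b$ links. Also $\theta<0.218$ and $\sigma+\beta\le\theta+\eta$.

The symbol $o(1)$ denotes a quantity that tends to zero as $h/N\to0$, uniformly in $G$, $r$ and $q$. In particular $\sqrt{2e}=o(b)$, since $e\le r+t\le2hb$.

**Case 1: $1\le t\le\varepsilon b/2$.** Put $R=r+t\ge e$. Then $b-R-1-t/2>0$ and $\binom R2-\binom r2\le tR$. Combining (5), (7), (8) and Lemma 2 with the first bound of Lemma 3 gives
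$$\Gamma(G)-\Gamma(S)\le t\Big[R+\varphi(R)-\Big(b-R-1-\frac t2\Big)\frac{1+2q^R}{3q}\Big].$$
Let $z=\ell R$, so that $q^R=\exp(-z)$. Since $q/p\le1/\ell$, the definition (4) gives
$$q\big(R+\varphi(R)\big)\le R\Big(1+\frac{1-\exp(-z)}z\Big)\le KR\,\frac{1+2q^R}3.$$
Consequently
$$\Gamma(G)-\Gamma(S)\le t\,\frac{1+2q^R}{3q}\Big[(K+1)R+1+\frac t2-b\Big].$$
We have $(K+1)r\le b-(K+1)\varepsilon b$. So the last bracket is at most $(K+\frac52)t-(K+1)\varepsilon b$, which is negative.

**Case 2: $\varepsilon/2<\eta\le1/5$.** Put
$$c=1-\frac{2p}3=\frac{1+2q}3,\qquad\zeta=\min\{\beta/\eta,1\}.$$
Lemma 2 gives
$$\frac{2Y(G[B])}{b^2}\le(\sigma+\beta)(\sigma+\beta-c\beta)+o(1)\le(\theta+\eta)(\theta+\eta-c\zeta\eta)+o(1).$$
Subtracting $2\binom r2/b^2=\theta^2-o(1)$, and using $\theta\le0.22$ and $\eta\le0.2$, we get
$$\frac2{b^2}\Big[Y(G[B])-\binom r2\Big]\le\eta\big[\theta(2-c\zeta)+\eta(1-c\zeta)\big]+o(1)\le\eta\,(0.64-0.42\,c\zeta)+o(1).\tag{9}$$

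The first bound of Lemma 3 gives $b^{-1}\sum F_u\ge\eta/(3q)$. Apply the second bound to every $u\ne w$, with $k'$ the degree of $u$ in $G[B]-w$. Since $j_w\le h$, this gives $b^{-1}\sum F_u\ge\eta-2\beta/3-o(1)$.

It follows that $b^{-1}\sum F_u\ge\eta(1-2\zeta/3)-o(1)$. Indeed, this is the second estimate if $\beta\le\eta$, and it follows from the first if $\beta>\eta$. Averaging it with the first estimate,
$$\frac1b\sum F_u\ge\eta\Big[\frac25\cdot\frac1{3q}+\frac35\Big(1-\frac{2\zeta}3\Big)\Big]-o(1).\tag{10}$$

In this case $b-e-1-t/2\ge0.482b-1\ge0.48b$, and $\Gamma_{AB}\le2he=o(b^2)$. Inserting (9) and (10) into (8), and using (5),
$$\frac2{b^2}\big[\Gamma(G)-\Gamma(S)\big]\le\eta\Big[0.064+(0.244-0.28q)\zeta-\frac{0.128}q\Big]+o(1).$$
The bracket is linear in $\zeta\in[0,1]$. At $\zeta=0$ it is at most $-0.064$. At $\zeta=1$ it is at most $0.308-2\sqrt{0.28\cdot0.128}<-0.07$. Since $\eta>\varepsilon/2$, the right side is negative for large $C$.

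**Case 3: $\eta>1/5$.** Now $e\le2.1\eta b$. By (6), the pairs in $B$ containing $w$ contribute at most $2e$ to $\Gamma$. Together with (5) and (7), this gives
$$\Gamma(G)\le\Gamma_0+\Gamma'+o(\eta b^2),\tag{11}$$
where $\Gamma'$ is the sum of $g$ over nonadjacent pairs in $B'=B\setminus\{w\}$.

Lemma 1 and the inequality $\varphi(x)\le\ell x/p$, valid for all real $x$, give
$$\Gamma'\le\frac\ell p\,D,\qquad D=\sum(\tau-h),$$
with the sum over the same pairs. A node adds $1$, $0.175$ or $0$ to $\tau(u,v)$ according as it is adjacent to both, one or neither of $u$ and $v$. We bound the contributions to $D$ from three groups of nodes.

*Nodes of $A$.* Suppose that $a\in A$ has $\eta_ab$ non-neighbors in $B$, so that $\sum_a\eta_a=\eta$. Assign one unit of the term $-h$ to each $a$. Summed over all pairs in $B$, the contribution of $a$ is then
$$-\binom{\eta_ab}2-0.825\,\eta_a(1-\eta_a)b^2=-\frac{b^2}2\,\eta_a\big[1+0.65(1-\eta_a)\big]+\frac{\eta_ab}2.$$
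Discarding the adjacent pairs and the pairs containing $w$ raises the total over $A$ by at most $h(e+b)=o(\eta b^2)$.

*The node $w$.* Its contribution is at most
$$\binom{\sigma b}2+0.175\,\sigma(1-\sigma)b^2\le\frac{b^2}2\,\sigma\big[1-0.65(1-\sigma)\big].$$

*Nodes of $B'$.* Apply (2) to $G[B']$, and bound $T_2\le P$ by Lemma 2. The contribution is at most
$$0.35\,\beta b^2+0.15\,\beta b\big(\sigma b+o(b)\big)=\frac{b^2}2\,\beta\big[1-0.3(1-\sigma)\big]+o(\eta b^2).$$

Put $X=\sum_a\eta_a(1-\eta_a)$. Adding the three bounds and using $\beta\le\eta+0.22-\sigma$ yields
$$\frac{2D}{b^2}\le-\Psi+o(\eta),\qquad\Psi=0.65X+(1-\sigma)(0.35\sigma+0.3\eta+0.066)-0.22.$$
Here $0\le\sigma\le\min\{1,\eta+0.22\}$.

We have two lower bounds on $X$. First, $X\ge\eta(1-\eta)$ because $\eta_a\le\eta$. Second, the choice of $A$ gives $(1-\eta_a)b+h\ge\deg a\ge\deg w\ge\sigma b$, and hence $X\ge\eta\sigma-o(\eta)$. Substituting either bound leaves a concave function of $\sigma$, so it suffices to check endpoints.

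If $\eta\ge0.6$, use the second bound. Up to $o(\eta)$, the values at $\sigma=0$ and $\sigma=1$ are $0.3\eta-0.154$ and $0.65\eta-0.22$. Both are at least $\eta/60$.

If $0.2<\eta<0.6$, use the first bound. The values at $\sigma=0$ and $\sigma=\eta+0.22$ are
$$0.65\,\eta(1-\eta)+0.3\eta-0.154\qquad\text{and}\qquad0.65\big[\eta(1-\eta)+(\eta+0.22)(0.78-\eta)\big]-0.22.$$
Both are concave in $\eta$. At $\eta=0.2$ they equal $0.01$ and $0.04234$. At $\eta=0.6$ they equal $0.182$ and $0.03194$. Hence both are at least $0.01\ge\eta/60$.

Thus $D\le-(1/120-o(1))\,\eta b^2<0$. Since $\ell/p\ge1$, we have $\Gamma'\le D$. Then (11) gives $\Gamma(G)<\Gamma_0\le\Gamma(S)$ for large $C$. This proves (a). ∎

### 3.4 Rare failures: proof of (b)

We need a structural fact that goes beyond the extremal link count of [8,9]. Its proof uses the classical count around a node of minimum degree.

**Lemma 5.** Let $N\ge10h$ and $M=hb+r$ with $0\le r\le N-3h-2$. If every two nonadjacent nodes have at least $h$ common neighbors, then some set of $h$ nodes is joined to all the other nodes.

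*Proof.* Let $u$ have minimum degree $\delta$. Let $Q$ be its set of neighbors and $W$ its set of non-neighbors. Since $M<(h+1)N$, we have $\delta\le2h+1$, so $W$ is nonempty. Every node of $W$ has at least $h$ neighbors in $Q$. Therefore $\delta\ge h$ and
$$M\ge\delta+\tfrac12(h+\delta)(N-1-\delta).$$
The right side increases with $\delta$ in this range, and at $\delta=h+2$ it equals $hb+N-3h-1>M$. So $\delta\le h+1$. If $\delta=h$, the set $Q$ has the required property.

Suppose that $\delta=h+1$, so $|W|=b-2$. Call a node of $W$ *full* if it is adjacent to all of $Q$. Let $f$ be the number of full nodes and $e_W$ the number of links in $W$. From
$$M\ge h+1+h(b-2)+f+e_W$$
we get $f+e_W\le r+h-1$. The number of components of $G[W]$ without a full node is therefore at least $b-2-f-e_W\ge h+1\ge2$.

Take two such components. Nodes in different components can have common neighbors only in $Q$. Hence all nodes of these two components have the same $h$-element set $A$ of neighbors in $Q$. Every other node of $W$ is adjacent to all of $A$ for the same reason, and so is $u$.

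The remaining node, the one in $Q\setminus A$, has no neighbor in the first component. Its $h$ common neighbors with a node of that component must therefore be exactly $A$. ∎

Let $q\le2/(3N^2)$. If some nonadjacent pair of $G$ has fewer than $h$ common neighbors, then Lemma 1 gives
$$L(G)\ge\frac{q^{h-1}}3>\binom N2q^h\ge L(S).$$
Otherwise Lemmas 5 and 4 apply. This proves (b). ∎

### 3.5 Above the threshold: proof of (c)

By (b), only $S$ can be uniformly optimal. It remains to beat it at one value of $q$.

Let $w$ be the center of the star and let $a$ be a hub. Form $S'$ by deleting the link $aw$ and giving the star one more leaf. The star now has $R=r+1\ge h$ leaves. The nonadjacent pairs of $S'$ contribute as follows.

- The pairs in $B\setminus\{w\}$ contribute $\binom R2$ to $\Gamma$.
- The pair $a,w$ has $R$ common neighbors, so $g\ge\varphi(R-h)\ge\varphi(R)-h$.
- Each of the $h-1$ hub pairs containing $a$ has $g\ge\varphi(b-h)-1$. The other hub pairs are unchanged.
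- There are $b-1-R$ pairs $w,v$ with $v\in B$. Each is disconnected if all hubs fail. If $a$ is the only surviving hub, its distance is three when some leaf survives and infinite otherwise. In all other cases its distance is two. Thus $g=-(1+2q^R)/(3q)$.

Adding these contributions,
$$\Gamma(S')-\Gamma(S)\ge R+\varphi(R)-2h-(b-R)\frac{1+2q^R}{3q}.\tag{12}$$
Let $z$ attain the maximum in (4), and choose $q=\exp(-z/R)$. Since $p\le\ell=z/R$, we have $R+\varphi(R)\ge KR(1+2q^R)/3$. Also $(b-R)/q=b-R+O(1)$. The right side of (12) is therefore at least
$$\frac{1+2q^R}3\big[(K+1)R-b-O(1)\big]-2h\ \ge\ \frac{(K+1)\varepsilon b}3-2h-O(1).$$
This is positive for large $C$, which completes the proof of Theorem 1. ∎

The value of $q$ used here is close to one. If $h$ is fixed and $r/N\to\theta>1/4$, then (12) also shows that $S'$ beats $S$ for large $N$ at every fixed $q>(1-\theta)/(3\theta)$.

### 3.6 Other measures of performance

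Efficiency is sometimes normalized by the number $|U|(|U|-1)$ of surviving ordered pairs, and set to zero if $|U|<2$. Part (a) holds for this convention too. For $|U|\ge2$,
$$\frac1{|U|(|U|-1)}=\int_0^1x^{|U|-2}(1-x)\,dx.$$
Weighting the outcomes by $x^{|U|}$ changes the failure probability to $q/(q+px)$, up to a factor independent of the graph. The new objective is thus a positive mixture of the objectives $E_{q'}$, each of which $S$ uniquely maximizes.

The proof of (a) also uses only two properties of the weight $1/d$. It vanishes for disconnected pairs, and at distances $d\ge3$ it is at most $2/3$ of its value at distance two. So (a) holds for the geometric weights of [10] with decay factor at most $2/3$. At these link counts it determines the unrestricted benefit frontier defined there.

## 4. Structure and synchronization of the optimal network

Fix $\langle k\rangle=2(h+\theta)$ with $h\ge1$ and $0\le\theta<1$, and let $N\to\infty$. Equation (3) and Theorem 2 give
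$$\frac{p^2}2\big(1-q^h+\theta^2pq^h\big)-o(1)\le\max_GE_q(G)\le\frac{p^2}2\big(1-q^{h+\theta}\big)+o(1).$$
By Theorem 1, the lower bound is the exact limit when $\theta<\theta^*$.

Both bounds have finite-size forms. Take $N=300$ and $\langle k\rangle=6.7$, as in [2], and $q=0.2$. Substituting $S(300,3,114)$ in (1) and (3), and using Theorem 2, places the optimum between $0.3249$ and $0.3259$.

These results confirm the role of a few hubs observed in [2], and below the threshold they fix the number: there are $h=\lfloor\langle k\rangle/2\rfloor$ full hubs and at most one partial hub. Two other suggestions of [2] need revision.

First, high clustering is not needed. Each leaf of the star has clustering coefficient $2/(h+1)$, and the average over $S$ tends to $2\theta/(h+1)$. For $r=0$ the unique optimum contains no triangle.

Second, intact efficiency does not order networks by robustness. One hub joined to a graph of bounded degree has the largest possible intact efficiency. Its $E_q$ nevertheless tends to $p^3/2$ whatever its average degree, because the efficiency tends to zero once the hub fails. Conversely, $S'$ is less efficient than $S$ when intact, but it does better at the failure rates found in Section 3.5.

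Synchronizability is measured by the Laplacian eigenratio $\lambda_N/\lambda_2$, with smaller values being better [11]. For $r<b-1$, the network $S$ is the join of an empty graph on $h$ nodes and a disconnected graph on $b$ nodes. The standard formula for the spectrum of a join gives $\lambda_N=N$ and $\lambda_2=h$, so the ratio is $N/h$.

Linear growth of this ratio cannot be avoided. At most $P$ pairs are at distance two, so by Lemma 2 any connected network with fixed $\langle k\rangle$ has intact efficiency
$$E\le\frac13+\frac{4M+P}{3N(N-1)}\le\frac13+\frac{\langle k\rangle\Delta}{12N}+o(1).$$
For a graph that is not complete, $\lambda_2$ is at most the minimum degree [12]. Also $\lambda_N\ge\Delta$. Hence
$$\frac{\lambda_N}{\lambda_2}\ge\big(12E-4-o(1)\big)\frac N{\langle k\rangle^2}.$$
The loss of synchronizability seen in [2] therefore affects every such network whose efficiency stays a fixed amount above $1/3$.

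## 5. Conclusions

We have treated the efficiency after random failures as the objective of network design at fixed cost. For $N\ge Ch$ and $M=h(N-h)+r$, the answer changes at $r/N=\theta^*\approx0.2168$. Below this value, a complete bipartite network with one added star is the unique best design, and the designer need not know the failure rate. Above it, up to $r=N-3h-2$, the best design necessarily depends on that rate. The change occurs when it becomes profitable, at some failure rate, to move a link of the partial hub from a full hub to a new leaf.

Two questions remain open. Above the threshold we have identified the exact optimum only for rare failures, and for other rates we have the bounds of Section 4. We have also not optimized the constant $C$, which the proof makes large. It would be interesting to know whether $K_{h,N-h}$ is uniformly optimal for all $N\ge2h$, as it is for $N=2h$ and for $N\ge Ch$.
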